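\documentclass[12pt,a4paper]{amsart}

\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage[margin=2.2cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{claim*}{Claim}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\Q{\mathbb Q}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\F{\mathbb F}
\newcommand\M{\mathbb M}
\newcommand\Lie{\mathcal L}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\Alb}{Alb}

\title{Transcendental curves and only a straightedge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hilbert observed that a straightedge cannot find the center of a circle. We prove that from smooth curves containing no algebraic arc it cannot find any point at all, and that it can draw a tangent to a smooth curve if and only if the curve contains an algebraic arc. The proof gives a general converse to the theorems of Pascal, Chasles, and Carnot: a curve without algebraic arcs satisfies no nontrivial theorem about figures built with a straightedge.
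\end{abstract}

\maketitle

\section{Introduction}
By the Poncelet--Steiner Theorem~\cite{Steiner}, one circle with its center, drawn in advance, enables a straightedge to do all the work of a compass. D.~Hilbert noticed that the center cannot be omitted and asked whether a second circle can replace it, see~\cite{Cauer}. The classical impossibility arguments were later found to have gaps~\cite{Gram,BastonBostock}. A.~Akopyan and R.~Fedorov~\cite{AF} gave a rigorous definition of non-constructibility, which applies to arbitrary drawn curves. They proved Hilbert's theorem in this sense and showed that for two circles the answer depends on the pair.

Behind these results there is a general question: \emph{from which curves can a straightedge construct anything?} Two obstructions are used in the literature. One is an uncountable family of projective symmetries of the drawing~\cite[Sect.~4]{Shen}, the other is the degree of a field extension~\cite{AF}. Neither applies to an arbitrary curve. Such a curve need not have any symmetries. Its intersection points with lines are not given by algebraic equations, but they may be tied together by functional equations, as happens for the curve $y=e^x$.

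Call a smooth curve \emph{transcendental} if none of its arcs lies on an algebraic curve. For example, every connected analytic curve is either transcendental or a part of an algebraic curve. Our main result is the following.

\begin{theorem}\label{thm:points}
No point of the plane can be constructed from transcendental curves using only a straightedge. This remains true if one is also allowed to draw parallel lines.
\end{theorem}

Thus one cannot find the vertex of a catenary, a crest of a sinusoid, or the center of the oval $\cosh x+\cosh y=3$. No genericity of the curves is assumed. In contrast, a dense set of points can be constructed from any arc of a general quartic (Proposition~\ref{pr:dense}), and the center of an ellipse can be constructed with the help of parallels. There is also a single construction problem that separates the two kinds of curves exactly.

\begin{theorem}\label{thm:tangent}
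A line tangent to a given smooth curve can be constructed using only a straightedge if and only if the curve contains an algebraic arc.
\end{theorem}

Constructions with algebraic curves rest on incidence theorems, such as Pascal's theorem for conics, Chasles's theorem for cubics, or Carnot's theorem for curves of any degree. These can be put in the following form. One takes some arbitrary points, draws lines, intersects them with each other, and \emph{marks} some points where they meet the curve. The conclusion is a polynomial equation between the coordinates of the resulting points. Such a theorem is \emph{trivial} if it has nothing to do with the curve, that is, if it stays true wherever the marked points are placed on their lines.

\begin{theorem}\label{thm:incidence}
Every incidence theorem for transcendental curves is trivial. More precisely, fix a scheme of construction and a polynomial equation in the coordinates of its points. Suppose that for every position of the initial points in a nonempty open set the scheme can be executed so that the marked points are distinct, lie on the given transcendental curves, and the equation holds. Then the equation holds for every execution of the scheme.
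\end{theorem}

Converses of individual theorems are classical. For Pascal's theorem the converse is due to Braikenridge and Maclaurin, and for Chasles's theorem to H.~Graf and R.~Sauer~\cite{GrafSauer}. The closest earlier result is the converse of Abel's theorem, due to Lie, Poincar\'e, and Darboux; see~\cite{Griffiths,PereiraPirio}, and~\cite{Wood,Collion} for variants. It concerns points lying on one moving line. Theorem~\ref{thm:incidence} treats all schemes at once, including those in which each new line depends on the earlier marked points.

The proof has three steps. First, by the method of J.~Ax~\cite{Ax1,Ax2}, an unexpected algebraic relation between the marked points $P_j$ produces an additive relation $\sum f_j(P_j)=0$. Second, we flatten the whole figure onto the tangent line at one marked point and find that the points involved in the first additive relation to appear must be collinear. Third, the converse of Abel's theorem shows that these points move along algebraic arcs.

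\section{Definition of constructions and figures}\label{sect:def}
An \emph{arc} is a $C^\infty$ immersion $[0,1]\to\R^2$. A \emph{smooth curve} is a finite or countable collection of arcs, so several curves may be regarded as one. The curve is transcendental if no nonzero polynomial vanishes on a subarc of one of these arcs. We use the notion of constructibility introduced in~\cite{AF}.

\begin{definition}\label{def:admissible}
For a set $\Sigma\subset\R^2$, a \emph{$\Sigma$-line} is a line through two points of $\Sigma$. The set $\Sigma$ is \emph{admissible} for a given curve if
\begin{enumerate}
\item it is dense;
\item it contains the intersection point of any two non-parallel $\Sigma$-lines;
\item it contains the isolated intersection points of every $\Sigma$-line with every arc of the curve.
\end{enumerate}
If parallels are allowed, we also require that the parallel to a $\Sigma$-line through a point of $\Sigma$ be a $\Sigma$-line. A point is \emph{constructible} if it belongs to every admissible set. A \emph{tangent is constructible} if for every admissible $\Sigma$ some $\Sigma$-line is tangent to the curve.
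\end{definition}

One should think of $\Sigma$ as the stock from which an adversary supplies arbitrary points. The definition is generous to the solver, who may perform any tests and any number of steps and does not have to recognize the answer; see~\cite[Sect.~5]{AF} and~\cite[Sect.~3]{Shen}.

\begin{definition}\label{def:scheme}
A \emph{scheme} with $r$ initial points is a finite list of instructions of four kinds, each referring to objects obtained earlier:
\begin{enumerate}
\item join two distinct points;
\item intersect two non-parallel lines;
\item draw the parallel to a line through a point;
\item mark a point on a line.
\end{enumerate}
A result of executing the scheme is called a \emph{figure}. A figure is \emph{inscribed} in a curve if its marked points are pairwise distinct and lie on the curve.
\end{definition}

Figures make sense over any field, and affine transformations take figures to figures. We write $\theta=(\theta_1,\ldots,\theta_{2r})$ for the coordinates of the initial points, $P_j=(x_j,y_j)$, $j=1,\ldots,n$, for the marked points in their order, and $\ell_j$ for the line on which $P_j$ is marked.

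Fix arcs $\gamma_1,\ldots,\gamma_n$, not necessarily different. An inscribed figure with $P_j=\gamma_j(t_j)$ is determined by $(\theta,t_1,\ldots,t_n)$. These tuples form a locally closed subset
\[
I\subset\R^{2r}\times[0,1]^n,
\]
because distinctness and non-parallelism are open conditions, while the conditions $P_j\in\ell_j$ are closed. In particular, every closed subset of $I$ is a countable union of compact sets. A \emph{smooth family} is a subset of $I$ that is the graph of a smooth map $\theta\mapsto(t_1,\ldots,t_n)$ on a nonempty open set $U\subset\R^{2r}$.

\section{Known results}\label{sect:known}
Here we collect four facts in the form in which they will be used. Except for the second one, we include their short proofs.

\subsection{Converse of Abel's theorem}
The following argument goes back to Darboux, cf.~\cite{Griffiths,PereiraPirio}.

\begin{proposition}\label{pr:Abel}
Let $a,b,t_1,\ldots,t_n$, $n\ge1$, be smooth real functions on an open subset of a Euclidean space, with $da\wedge db$ nowhere zero. Let the points $(x_j,y_j)=\gamma_j(t_j)$ be distinct and lie on the line $y=ax+b$. If $\sum c_j(t_j)\,dt_j=0$ for nowhere vanishing smooth complex functions $c_j$, then every $\gamma_j$ has an algebraic subarc.
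\end{proposition}
\begin{proof}
Differentiating $y_j=ax_j+b$ gives
\begin{equation}\label{eq:line}
(\dot y_j-a\dot x_j)\,dt_j=x_j\,da+db,
\end{equation}
where the dot is the derivative along $\gamma_j$. Hence $c_j\,dt_j=w_j(x_j\,da+db)$ with $w_j\ne0$. Include $a,b$ in a local coordinate system and put $M_q=\sum_jw_jx_j^q$. Then $M_0=0$. The forms $x_j^qc_j\,dt_j$ are closed, so $\partial_bM_{q+1}=\partial_aM_q$, and therefore $\partial_b^qM_q=0$.

Fix all coordinates except $b$. Then every $M_q$ is a polynomial in $b$. The coefficients of $\prod_j(X-x_j)=X^n+\sum_{p<n}e_pX^p$ satisfy the linear system
\[
\sum_{p=0}^{n-1}M_{p+q}\,e_p=-M_{n+q},\qquad q=0,\ldots,n-1,
\]
whose determinant is $\prod_jw_j\prod_{i<j}(x_i-x_j)^2\ne0$. So the $e_p$ are rational functions of $b$. This gives a nontrivial polynomial relation between $x_j$ and $b=y_j-ax_j$, valid on the subarc traced as $b$ varies. It remains to take its real or imaginary part.
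\end{proof}

\subsection{Quasi-Albanese map}\label{ss:Alb}
Every smooth complex variety $V$ has a morphism $V\to\Alb(V)$ to a semi-abelian variety, through which every morphism from $V$ to a semi-abelian variety factors uniquely. It induces an isomorphism on $H^1(\,\cdot\,,\C)$; see~\cite{Iitaka} and~\cite[Sect.~3]{Fujino}. A morphism of semi-abelian varieties is a homomorphism followed by a translation. If it is surjective, then it is injective on $H^1(\,\cdot\,,\C)$.

We also use Grothendieck's theorem~\cite{Grothendieck} that the complex of regular forms computes the cohomology of a smooth affine variety. In particular, a closed regular $1$-form with zero cohomology class is the differential of a regular function.

\subsection{Forms coming from two subfields}
Let $k$ be an algebraically closed field of characteristic zero. For a field $L\supset k$ we denote by $\Omega_L$ the space of K\"ahler differentials over $k$, and by $\delta:L\to\Omega_L$ the universal derivation. Elements of $L$ are algebraically independent over $k$ if and only if their differentials are linearly independent. For an intermediate field $K$ the map $L\otimes_K\Omega_K\to\Omega_L$ is injective, and we regard $\Omega_K$ as a subset of $\Omega_L$. The next statement follows from the standard construction with chains of fibers, cf.~\cite{Campana}.

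\begin{proposition}\label{pr:two}
Let $K_1$ and $K_2$ be intermediate fields, algebraically closed in $L$. If $K_1\cap K_2=k$, then $\Omega_{K_1}\cap\Omega_{K_2}=0$.
\end{proposition}
\begin{proof}
Let $\eta\in\Omega_{K_1}\cap\Omega_{K_2}$. Replacing $L$ by a suitable finitely generated subfield, and $K_i$ by its intersection with this subfield, we may assume that $L=k(Z)$ and $K_i=k(V_i)$ for varieties $Z$, $V_1$, $V_2$. After shrinking them, the maps $\pi_i:Z\to V_i$ are smooth and surjective with geometrically irreducible fibers, and $\eta=\pi_i^*\eta_i$ for regular forms $\eta_i$.

Extend scalars to $\bar L$ and let $z\in Z(\bar L)$ be the generic point. Starting from $Y=\{z\}$, replace $Y$ by $\pi_i^{-1}(\overline{\pi_i(Y)})$ for $i=1,2$ alternately. Each step preserves irreducibility of $Y$ and the vanishing of $\eta$ on the smooth part of $Y$. So the process stops at a subvariety $R$ on which $\eta$ vanishes.

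Among the sets that are preimages of closed sets under both maps, $R$ is the smallest one containing $z$, or equivalently, containing the fiber of $\pi_i$ through $z$. This fiber is defined over $K_i$, hence so is $R$. Thus $R$ is defined over $K_1\cap K_2=k$. Since $z\in R$, we get $R=Z$ and $\eta=0$.
\end{proof}

\subsection{Admissible sets}
\begin{proposition}\label{pr:subplane}
For every admissible set $\Sigma$ there are projective coordinates and a field $\F\subset\R$ such that $\Sigma$ consists of the points of $\R^2$ with coordinates in $\F$.
\end{proposition}
\begin{proof}
Take four points of $\Sigma$ as a projective frame. By von Staudt's calculus, the projective subplane generated by $\Sigma$ is $\mathbb P^2(\F)$ for a field $\F$. A point $q\in\R^2$ of this subplane is obtained from points of $\Sigma$ by finitely many joins and intersections. The only difficulty is that some intermediate points may be at infinity.

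Choose a $\Sigma$-line $\lambda$ and collinear points $o,e,e'\in\Sigma$. Let $h$ be the homology with center $o$ and axis $\lambda$ taking $e$ to $e'$. It is given by $h(p)=op\cap e'p^*$, where $p^*=ep\cap\lambda$, and $h^{-1}$ is given by the same rule with $e$ and $e'$ interchanged. Our choices are dense among all real ones. So we can ensure that $h$ takes all points of the construction to $\R^2$, and that for those of them lying in $\R^2$ both rules are nondegenerate and stay in $\R^2$. Then the images of the starting points are in $\Sigma$, hence so is $h(q)$, and hence so is $q$.
\end{proof}

\section{Main argument}\label{sect:main}
Until Section~\ref{ss:algebraic} all arcs are transcendental.

\subsection{Proofs of the theorems for transcendental curves}
All three theorems follow from one statement about smooth families.

\begin{proposition}\label{pr:main}
Consider a smooth family of inscribed figures over an open set $U$.\\
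(i) The functions $\theta_1,\ldots,\theta_{2r},x_1,\ldots,x_n$ on $U$ are algebraically independent over $\R$.\\
(ii) Every line of the figure, viewed as a map from $U$ to the space of lines, has rank two at some point.
\end{proposition}

We first derive the theorems from this proposition. Recall that the lines tangent to an arc or passing through its endpoints form a compact nowhere dense set.

\begin{lemma}\label{lm:select}
If the projection of a compact set $J\subset I$ to $\R^{2r}$ has an interior point, then $J$ contains a smooth family.
\end{lemma}
\begin{proof}
Suppose that we have found smooth functions $t_1,\ldots,t_{j-1}$ on an open set $U$ such that for every $\theta\in U$ the tuple $(\theta,t_1(\theta),\ldots,t_{j-1}(\theta))$ extends to a point of $J$. They form a smooth family for the scheme truncated before the $j$-th marking. By Proposition~\ref{pr:main}(ii) we can shrink $U$ so that $\ell_j(\theta)$ is transversal to $\gamma_j$ and avoids its endpoints. After a further shrinking, the solutions $t$ of $\gamma_j(t)\in\ell_j(\theta)$ are given by finitely many smooth functions of $\theta$. For each of them, the set of $\theta$ at which the prolonged tuple extends to a point of $J$ is closed in $U$. These sets cover $U$, so one of them has an interior point. This gives $t_j$.
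\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:incidence}]
There are countably many choices of $\gamma_1,\ldots,\gamma_n$, and for each of them the equation defines a closed subset of $I$. By the Baire theorem and Lemma~\ref{lm:select}, the equation holds on a smooth family. By Proposition~\ref{pr:main}(ii) we may shrink the family so that none of its lines is vertical.

In a figure without vertical lines, all coordinates are computed from $\theta,x_1,\ldots,x_n$ by a fixed sequence of arithmetic operations with no division by zero. So for these figures our equation is equivalent to $Q(\theta,x_1,\ldots,x_n)=0$ for a fixed polynomial $Q$. By Proposition~\ref{pr:main}(i), $Q$ is the zero polynomial. Thus the equation holds for all figures without vertical lines. Any other figure is a limit of such figures, obtained from it by small rotations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:points} and of the ``only if'' part of Theorem~\ref{thm:tangent}]
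Let $q$ be a point of the plane. Let $\Lambda$ be the set of lines that pass through $q$ or are tangent to the curve. It is a countable union of compact nowhere dense sets.

We claim that for some non-collinear triple $\theta$ no inscribed figure of any scheme with initial points $\theta$ contains a line from $\Lambda$. Suppose not. There are countably many schemes and choices of arcs. So the Baire theorem and Lemma~\ref{lm:select} give a smooth family in which one of the lines stays in a nowhere dense set. This contradicts Proposition~\ref{pr:main}(ii).

Let $\Sigma$ be the set of all points of all inscribed figures with these initial points. Two such figures can be merged into one, if we omit repeated markings of the same point. Hence $\Sigma$ is closed under all the operations of Definition~\ref{def:admissible}, including parallels. It is dense, since it contains all points having rational affine coordinates with respect to the initial triple. Thus $\Sigma$ is admissible. No $\Sigma$-line belongs to $\Lambda$, so $q\notin\Sigma$ and no $\Sigma$-line is tangent to the curve.
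\end{proof}

\subsection{A field of smooth germs}\label{ss:germs}
To prove Proposition~\ref{pr:main} we need to divide by smooth functions. Fix a maximal filter $\mathcal U$ of nonempty open subsets of $U$. By maximality, an open set meeting every member of $\mathcal U$ is itself a member. In particular, a dense open subset of a member is a member. Let $\M$ be the ring of smooth complex functions defined on members of $\mathcal U$, two functions being identified if they agree on a member. This is a field: either the set $\{f\ne0\}$ is a member and $f$ is invertible, or this set is disjoint from a member and $f=0$.

The subfield $k=\{f:df=0\}$ consists of germs of locally constant functions. It contains $\C$, is algebraically closed, and has the cardinality of the continuum. So it is isomorphic to $\C$ as an abstract field, and Section~\ref{ss:Alb} applies to varieties over $k$. By a \emph{vector field} we mean an $\M$-linear combination of the derivations $\partial/\partial\theta_i$.

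Let $t_1,\ldots,t_m$ be real germs with $dt_j\ne0$. Put
\[
K_j=\{f\in\M: df\wedge dt_j=0\}.
\]
Elements of $K_j$ are locally functions of $t_j$. The field $K_j$ is the common kernel of the vector fields annihilating $t_j$, so it is algebraically closed in $\M$. It has a derivation $\partial_j$, given by $df=(\partial_jf)\,dt_j$, with kernel $k$. Every linear system $\partial_jv=Av$ over $K_j$ has a nonzero solution in $K_j$. Indeed, it has nowhere vanishing solutions on small coordinate boxes, and it suffices to take a maximal disjoint collection of such boxes.

An \emph{abelian relation} between $t_1,\ldots,t_m$ is an equality $\sum c_j\,dt_j=0$, where $c_j\in K_j$ are not all zero.

We now have two kinds of differentials. They are related by the $\M$-linear map $\rho$ from $\Omega_\M$ to the space of germs of $1$-forms, given by $\rho(\delta f)=df$. Put
\[
N_j=\Omega_{K_j}\cap\ker\rho .
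\]
This $K_j$-space is spanned by the elements $\delta f-(\partial_jf)\,\delta t_j$, $f\in K_j$. Its $\M$-span in $\Omega_\M$ is $\M N_j=\M\otimes_{K_j}N_j$.

\begin{lemma}\label{lm:Ax}
If there is no abelian relation between $t_1,\ldots,t_m$, then the sum of the subspaces $\M N_1,\ldots,\M N_m$ of $\Omega_\M$ is direct.
\end{lemma}

Our smooth family defines a figure over $\M$ with $P_j=\gamma_j(t_j)$. If $dt_j\ne0$, then $x_j,y_j\in K_j$ are algebraically independent over $k$. Otherwise, restricting a relation to a small connected open set, we would get an algebraic subarc of $\gamma_j$. In particular, $dx_j$ is a nonzero $K_j$-multiple of $dt_j$.

\begin{lemma}\label{lm:flat}
Suppose that a smooth family has $m$ marked points, that $dt_j\ne0$ for all $j$, and that there is no abelian relation between $t_1,\ldots,t_m$. Then:\\
(i) no line of the figure over $\M$ is vertical, and $\theta,x_1,\ldots,x_m$ are algebraically independent over $k$;\\
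(ii) for every line $y=ax+b$ of the figure, $da\wedge db\ne0$;\\
(iii) if for this line $da\wedge db\wedge\sum c_j\,dx_j=0$ with $c_j\in K_j$, then it passes through every $P_i$ with $c_i\ne0$.
\end{lemma}

The two lemmas are proved in the next two subsections.

\begin{proof}[Proof of Proposition~\ref{pr:main}]
We show by induction on $m$ that $t_1,\ldots,t_m$ have nonzero differentials and no abelian relation. For $m=0$ there is nothing to prove. Assume this for some $m<n$, and apply Lemma~\ref{lm:flat} to the scheme truncated before the $(m+1)$-st marking. The line $\ell_{m+1}$ has an equation $y=ax+b$ with $da\wedge db\ne0$. By~\eqref{eq:line}, $dt_{m+1}$ is a nonzero linear combination of $da$ and $db$.

Suppose that $\sum_{j\le m+1}c_j\,dt_j=0$ is an abelian relation. Then $da\wedge db\wedge\sum_{j\le m}c_j\,dt_j=0$. By Lemma~\ref{lm:flat}(iii), all points $P_j$ with $c_j\ne0$ lie on $\ell_{m+1}$. Proposition~\ref{pr:Abel}, applied to these points on a small open set, gives an algebraic subarc. This contradiction completes the induction. The proposition now follows from parts (i) and (ii) of Lemma~\ref{lm:flat} with $m=n$.
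\end{proof}

\subsection{Proof of Lemma~\ref{lm:Ax}}
This is a statement of Ax--Schanuel type. The use of Lie derivatives of K\"ahler differentials, followed by a passage to algebraic groups, is taken from~\cite{Ax1,Ax2}; see~\cite{BCFN} for another development of this method.

Suppose that the sum is not direct. Discarding some indices, we may assume that it is direct for every proper subfamily; clearly $m\ge2$. For $i\ne j$ we have $dt_i\wedge dt_j\ne0$, since otherwise $dt_i=(\partial_jt_i)\,dt_j$ would be an abelian relation. Hence $K_i\cap K_j=k$. Consider the nonzero space of relations
\[
R=\Bigl\{(\nu_1,\ldots,\nu_m):\ \nu_j\in\M N_j,\ \sum\nu_j=0\Bigr\}.
\]
By minimality, each projection $R\to\M N_j$ is injective.

A vector field $D$ acts on $\Omega_\M$ by the Lie derivative $\Lie_D(f\,\delta h)=(Df)\,\delta h+f\,\delta(Dh)$. For $\eta\in N_j$ write $\eta'$ for the Lie derivative of $\eta$ along $\partial_j$; it lies in $N_j$. Since $D=(Dt_j)\partial_j$ on $K_j$ and $\rho(\eta)=0$, we have
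\begin{equation}\label{eq:Lie}
\Lie_D(f\eta)=(Df)\,\eta+f\,(Dt_j)\,\eta',\qquad f\in\M,\quad\eta\in N_j.
\end{equation}
So $\Lie_D$ preserves $\M N_j$ and $R$. If $Dt_j=0$, then it acts on $\M N_j$ by differentiating the coordinates with respect to a basis of $N_j$.

\begin{claim*}
There is a nonzero $(\eta_1,\ldots,\eta_m)\in R$ with $\eta_j\in N_j$ and $\eta_j'=0$ for all $j$.
\end{claim*}
\begin{proof}
Fix a basis of $N_1$. Choose a nonzero $\nu\in R$ for which $\nu_1$ has the smallest number of nonzero coordinates, and scale it so that one of them equals $1$. If $Dt_1=0$, then $\Lie_D\nu_1$ has fewer nonzero coordinates, so it vanishes. Hence $\nu_1\in N_1$.

Now take $D$ with $Dt_1=1$ and $Dt_2=0$. By~\eqref{eq:Lie}, the iterates $\Lie_D^q\nu_2$, $q\ge0$, span a finite-dimensional space. As $R\to\M N_2$ is injective, so do the iterates $\Lie_D^q\nu$, and so do their first components $\nu_1,\nu_1',\nu_1'',\ldots\in N_1$. Solving a linear differential system, we find in the $K_1$-span of these components an element $\eta_1\ne0$ with $\eta_1'=0$. It is the first component of some $(\eta_1,\ldots,\eta_m)\in R$.

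For every $D$ we have $\Lie_D\eta_1=0$, so by injectivity $\Lie_D\eta_j=0$ for all $j$. The fields with $Dt_j=0$ show that $\eta_j\in N_j$, and a field with $Dt_j=1$ shows that $\eta_j'=0$.
\end{proof}

All $\eta_j$ are nonzero. For $m=2$ the equality $\eta_1=-\eta_2$ contradicts Proposition~\ref{pr:two}. So $m\ge3$.

We show next that the forms $\eta_j$ are closed. By Cartan's formula, the contraction of the $2$-form $\delta\eta_j$ with $\partial_j$ equals $\eta_j'=0$. Hence $\delta\eta_j\in\bigwedge^2N_j$. Suppose, say, that $\delta\eta_1\ne0$. The sum of the spaces $\M N_j$, $j\ne2$, is direct. So there is a linear functional $\lambda$ on $\Omega_\M$, vanishing on $N_3,\ldots,N_m$, with nonzero contraction $\iota_\lambda\delta\eta_1$. Since $\sum\delta\eta_j=0$, we get a nonzero element $\iota_\lambda\delta\eta_1=-\iota_\lambda\delta\eta_2$ of $\M N_1\cap\M N_2$. This contradicts minimality.

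Choose smooth affine $k$-varieties $V_j$ with $k(V_j)\subset K_j$ such that $\eta_j$ is a regular form on $V_j$. Choose a smooth variety $Z$, whose function field is generated by the fields $k(V_j)$, such that the natural maps $\pi_j:Z\to V_j$ are regular. The form $\eta_j$ is not exact: if $\eta_j=\delta h$, then $dh=\rho(\eta_j)=0$, so $h\in k$ and $\eta_j=0$. Identify $k$ with $\C$. Then the cohomology classes of the $\eta_j$ are nonzero, while $\sum\pi_j^*\eta_j=0$. Therefore the map
\[
\Alb(Z)\to\Alb(V_1)\times\cdots\times\Alb(V_m)
\]
is not injective on $H^1$, and hence it is not surjective. Its image is a coset of a proper subgroup. Let $A\ne0$ be the quotient by this subgroup, and let $\alpha_j$ be the composition $V_j\to\Alb(V_j)\to A$. The map $\sum\alpha_j\circ\pi_j$ is constant. By the universal property, at least one of the $\alpha_j$, say $\alpha_1$, is not constant.

For every invariant $1$-form $\omega$ on $A$ we have $\sum\alpha_j^*\omega=0$ in $\Omega_\M$, and $\rho(\alpha_j^*\omega)\in K_j\,dt_j$. There are no abelian relations, so $\rho(\alpha_1^*\omega)=0$. Invariant forms generate the cotangent bundle of $A$. Hence $d(\alpha_1^*h)=0$, that is, $\alpha_1^*h\in k$, for every function $h$ regular on an affine open set meeting $\alpha_1(V_1)$. This means that $\alpha_1$ is constant, a contradiction.\qed

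\subsection{Proof of Lemma~\ref{lm:flat}}
Let $z$ be the tuple of coordinates of all points of the figure over $\M$, and let $F=k(z)$. Let $c_j\in K_j$ be as in part (iii); for parts (i) and (ii) take $c_j=0$. Put
\[
s_j=dy_j/dx_j,\qquad \omega_j=\delta y_j-s_j\,\delta x_j\in N_j,\qquad E_j=k(x_j,y_j,s_j,c_j)\subset K_j.
\]
Let $L$ be the field generated by $F$ and all $E_j$. Choose a transcendence basis $B_j$ of $E_j$ over $k(x_j,y_j)$, which contains $s_j$ if $s_j$ is transcendental over this field. Let $B$ be the disjoint union of the sets $B_j$.

\smallskip
\emph{Step 1. The figure is generic.} Each marking adds at most one to the transcendence degree. So every figure $z'$ of our scheme, over any extension of $k$, satisfies
\begin{equation}\label{eq:bound}
\trdeg_k k(z')\le2r+m.
\end{equation}
For a fixed $j$, the elements $\omega_j$ and $\delta h-(dh/dx_j)\,\delta x_j$, $h\in B_j$, of $N_j$ are linearly independent. By Lemma~\ref{lm:Ax} they remain independent when taken together for all $j$. They lie in $\ker\rho$, so we can add $\delta\theta_1,\ldots,\delta\theta_{2r}$ to them as well. Thus $\trdeg_kF(B)\ge2r+m+|B|$. Comparing with~\eqref{eq:bound}, we conclude that
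\begin{equation}\label{eq:free}
\trdeg_kF=2r+m,\quad\text{and $B$ is algebraically independent over $F$.}
\end{equation}

Let $X$ be the $k$-variety with generic point $z$. If $g$ is an affine transformation with independent variables as coefficients, then $gz$ is a figure that specializes to $z$. By~\eqref{eq:bound} and~\eqref{eq:free} it is also a generic point of $X$. So $X$ is invariant under the affine group. This group is transitive on lines, on pairs of distinct points, and on incident pairs of a point and a line. Consequently:
\begin{enumerate}
\item[(a)] no line of the figure is vertical;
\item[(b)] for $i\ne j$ the elements $x_i,y_i,x_j,y_j$ are algebraically independent over $k$;
\item[(c)] if $P_i$ lies on a line $y=ax+b$ of the figure, then $x_i,y_i,a$ are algebraically independent over $k$.
\end{enumerate}
By (a) we have $F=k(\theta,x_1,\ldots,x_m)$, which proves part (i).

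Fix a line $\ell$ of the figure, with equation $y=ax+b$. We regard $L\otimes_F\Omega_F$ as the cotangent space of $X$ at $z$. For an affine function $\lambda(x,y)$ with coefficients in $L$, the transformations $(x,y)\mapsto(x,y+\tau\lambda(x,y))$ define, at $\tau=0$, a tangent vector $\xi_\lambda$ to $X$ at $z$. It satisfies
\[
\delta x_j(\xi_\lambda)=0,\qquad\delta y_j(\xi_\lambda)=\lambda(P_j),\qquad\delta a(\xi_\lambda)\,x+\delta b(\xi_\lambda)=\lambda(x,ax+b).
\]
Taking $\lambda=1$ and $\lambda=x$, and then $\lambda=y-ax-b$, we obtain two more facts:
\begin{enumerate}
\item[(d)] the covectors $\delta x_1,\ldots,\delta x_m,\delta a,\delta b$ are linearly independent;
\item[(e)] if $\delta y_i$ is a linear combination of them, then $P_i\in\ell$.
\end{enumerate}

The covectors $\delta\theta_1,\ldots,\delta\theta_{2r},\omega_1,\ldots,\omega_m$ form a basis of the cotangent space, so the kernel of $\rho$ on it is spanned by the $\omega_j$. Thus the equality $da\wedge db=0$ would mean linear dependence of the covectors
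\begin{equation}\label{eq:list1}
\omega_1,\ldots,\omega_m,\ \delta a,\ \delta b,
\end{equation}
and the assumption of part (iii) means linear dependence of the covectors
\begin{equation}\label{eq:list2}
\omega_1,\ldots,\omega_m,\ \delta a,\ \delta b,\ \textstyle\sum c_j\,\delta x_j.
\end{equation}
For $m=0$ the lemma follows from (d). So let $m\ge1$, and fix an index $i$.

\smallskip
\emph{Step 2. Flattening onto the tangent at $P_i$.} The tangent line is $y=T(x)$, where $T(x)=y_i+s_i(x-x_i)$. Let $\eps$ be a new variable, and consider the affine transformation
\[
g(x,y)=\bigl(x,\ T(x)+\eps\,(y-T(x))\bigr),
\]
which fixes $P_i$. Put $E=E_i(B)$. By~\eqref{eq:free}, $\trdeg_EE(z)=2r+m-2$. The tuple $gz$ is a figure containing the same point $P_i$, so $\trdeg_EE(gz)\le2r+m-2$ by~\eqref{eq:bound}. Hence the surjection $E[gz]\to E[z]$ given by $\eps=1$ is an isomorphism. Its inverse defines an embedding $E(z)\to L(\eps)$. The field $L$ is algebraic over $E(z)$, and the field $\mathcal P$ of Puiseux series in $\eps$ over $\bar L$ is algebraically closed. So we obtain an embedding
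\[
\varphi:L\to\mathcal P,\qquad\varphi|_E=\mathrm{id},\qquad\varphi(z)=gz.
\]

\begin{claim*}
Let $j\ne i$. For every nonzero $h\in E_j$ the series $\varphi(h)$ has order zero, so that its constant term $\bar h$ defines an embedding $E_j\to\bar L$. Moreover, $\bar s_j\ne s_i$.
\end{claim*}
\begin{proof}
The images of $x_j$, $y_j$, $B_j$ have constant terms $x_j$, $T(x_j)$, $B_j$. Suppose that $Q(x_j,T(x_j),B_j)=0$ for a polynomial $Q$ over $k$. By (b) and~\eqref{eq:free}, the elements $x_j,B_j$ are algebraically independent over $E_i$, so we may substitute $x_i$ for $x_j$. We get $Q(x_i,y_i,B_j)=0$, whence $Q=0$. Thus the valuation $\operatorname{ord}_\eps\circ\,\varphi$ is trivial on $k(x_j,y_j,B_j)$, and hence on its algebraic extension $E_j$.

Suppose that $\bar s_j=s_i$. Then $s_j\notin B_j$, so the field $k(x_j,y_j,s_j)$ has transcendence degree two. Put $u=y_j-s_jx_j$. Both $\bar s_j$ and $\bar u=y_i-s_ix_i$ lie in $E_i$, while $\bar x_j=x_j$ is transcendental over $E_i$. Hence $x_j$ is transcendental over $k(s_j,u)$, and so $\trdeg_kk(s_j,u)=1$. On the other hand, $du=-x_j\,ds_j$. If $ds_j=0$, then $s_j,u\in k$, which is impossible. If $ds_j\ne0$, then $u$ is algebraic over $k(s_j)$, and $x_j=-du/ds_j$ belongs to $k(s_j,u)$. This is impossible too.
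\end{proof}

\emph{Step 3. Passing to the limit.} Suppose that one of the lists~\eqref{eq:list1}, \eqref{eq:list2} is linearly dependent. Applying $\varphi$, we get a dependent list of covectors at the point $gz\in X(\mathcal P)$, in which $s_j,c_j$ are replaced by $\varphi(s_j),\varphi(c_j)$. Pull these covectors back to $z$ by the automorphism $g$ of $X$ over $\mathcal P$. The coefficients of $g$ are scalars here, so
\[
g^*\delta x_j=\delta x_j,\qquad g^*\delta y_j=(1-\eps)s_i\,\delta x_j+\eps\,\delta y_j,\qquad g^*\delta a=\eps\,\delta a,\qquad g^*\delta b=\eps\,\delta b.
\]
Thus $\omega_j$ turns into
\[
(s_i-\varphi(s_j))\,\delta x_j+\eps\,(\delta y_j-s_i\,\delta x_j).
\]
For $j=i$ this is $\eps\omega_i$. For $j\ne i$, by the claim, it has order zero and its constant term is a nonzero multiple of $\delta x_j$. Divide $\eps\omega_i$, $\eps\,\delta a$, and $\eps\,\delta b$ by $\eps$, and put $\eps=0$. Linear dependence is the vanishing of minors, so it is preserved. In the case of~\eqref{eq:list1} we find that the covectors
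\begin{equation}\label{eq:limit}
\omega_i,\quad\delta x_j\ (j\ne i),\quad\delta a,\quad\delta b
\end{equation}
are dependent. In the case of~\eqref{eq:list2} they are dependent together with $c_i\,\delta x_i+\sum_{j\ne i}\bar c_j\,\delta x_j$.

In the second case, if $c_i\ne0$, it follows that $\delta y_i,\delta x_1,\ldots,\delta x_m,\delta a,\delta b$ are dependent. By (d) and (e) we get $P_i\in\ell$. This proves part (iii).

In the first case, (d) and (e) again give $P_i\in\ell$. Then $\omega_i=(a-s_i)\,\delta x_i+x_i\,\delta a+\delta b$, so the dependence of~\eqref{eq:limit} forces $a=s_i$. But $a$ is transcendental over $E_i$ by (c) and~\eqref{eq:free}. This contradiction proves part (ii).\qed

\subsection{Algebraic curves}\label{ss:algebraic}
It remains to prove the positive half of Theorem~\ref{thm:tangent}, which is elementary.

\begin{proof}[Proof of the ``if'' part of Theorem~\ref{thm:tangent}]
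Let an arc $\gamma$ have a subarc on an algebraic curve $C$, which we may take irreducible. Let $\Sigma$ be admissible, and choose the coordinates and the field $\F$ as in Proposition~\ref{pr:subplane}. Every small piece of the subarc is crossed by a $\Sigma$-line transversal to $\gamma$. So $C$ contains infinitely many points of $\Sigma$. By B\'ezout's theorem, $C$ is the only curve of its degree through these points, and hence it has an equation with coefficients in $\F$. The tangent to $C$ at a nonsingular one of these points is defined over $\F$, so it is a $\Sigma$-line.
\end{proof}

For many algebraic curves the conclusion of Theorem~\ref{thm:points} fails as strongly as possible. The following proposition applies, for example, to a general quartic.

\begin{proposition}\label{pr:dense}
Let $C$ be a nonsingular real algebraic curve, whose degree is not divisible by $3$ and which has no nontrivial complex projective symmetries. Then the points constructible from any arc of $C$ are dense in the plane.
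\end{proposition}
\begin{proof}
Let $O$ be the $\mathrm{PGL}_3(\C)$-orbit of $C$, and let $K$ be the field of definition of $O$. If some member of $O$ is defined over a subfield of $\C$, then this subfield contains $K$. In particular, $K\subset\R$.

The orbit $O$ is a $\mathrm{PGL}_3$-torsor over $K$. Twisting the plane by it, we get a Severi--Brauer surface over $K$ containing a model of $C$. The surface has line bundles of coprime degrees $\deg C$ and $-3$, so it is isomorphic to $\mathbb P^2_K$; see~\cite[Ch.~5]{GS}. Thus $g_0C$ is defined over $K$ for some projective transformation $g_0$. It is the only transformation taking $C$ to $g_0C$, so it is real.

Let $\Sigma=g^{-1}\mathbb P^2(\F)\cap\R^2$ be admissible. We have just seen that $gC$ is defined over $\F$, so $K\subset\F$. The transformation $gg_0^{-1}$ is the only one taking $g_0C$ to $gC$, so it is defined over $\F$. Hence $\Sigma$ contains the dense set $g_0^{-1}\mathbb P^2(\Q)\cap\R^2$, which does not depend on $\Sigma$.
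\end{proof}

\section{Further discussion of the assumptions}\label{sect:further}
Theorem~\ref{thm:points} does not survive the addition of a single given point. Take a transcendental oval with an axis of symmetry, and apply a projective transformation that keeps it bounded and turns the reflection into an involution with a finite center $o$. Suppose that $o$ is given. Two secants through $o$ meet the oval at points $p,p'$ and $q,q'$, and the lines $pq'$ and $p'q$ intersect on the axis of the involution. Repeating this, we construct the axis and its intersection points with the oval.

Three questions are left open. First, we do not know whether Theorem~\ref{thm:points} holds for a compass and a straightedge; the flattening in Lemma~\ref{lm:flat} does not preserve circles. Second, the proof of Lemma~\ref{lm:Ax} uses derivatives of arbitrarily high order, so it does not cover curves that are only convex or of class $C^1$. Third, Proposition~\ref{pr:dense} says nothing about algebraic curves with symmetries or of degree divisible by $3$. In particular, we do not know whether an inflection point of a general real cubic can be constructed with a straightedge.

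\begin{thebibliography}{99}

\bibitem{AF}
A.~Akopyan and R.~Fedorov.
\newblock Two circles and only a straightedge.
\newblock {\em Proc. Amer. Math. Soc.}, 147:91--102, 2019. arXiv:1709.02562.

\bibitem{Ax1}
J.~Ax.
\newblock On Schanuel's conjectures.
\newblock {\em Ann. of Math. (2)}, 93:252--268, 1971.

\bibitem{Ax2}
J.~Ax.
\newblock Some topics in differential algebraic geometry I: Analytic subgroups of algebraic groups.
\newblock {\em Amer. J. Math.}, 94:1195--1204, 1972.

\bibitem{BastonBostock}
V.~J. Baston and F.~A. Bostock.
\newblock On the impossibility of ruler-only constructions.
\newblock {\em Proc. Amer. Math. Soc.}, 110(4):1017--1025, 1990.

\bibitem{BCFN}
D.~Bl\'azquez-Sanz, G.~Casale, J.~Freitag, and J.~Nagloo.
\newblock A differential approach to Ax--Schanuel, I.
\newblock arXiv:2102.03384.

\bibitem{Campana}
F.~Campana.
\newblock Cor\'eduction alg\'ebrique d'un espace analytique faiblement k\"ahl\'erien compact.
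\newblock {\em Invent. Math.}, 63:187--223, 1981.

\bibitem{Cauer}
D.~Cauer.
\newblock \"Uber die Konstruktion des Mittelpunktes eines Kreises mit dem Lineal allein.
\newblock {\em Math. Ann.}, 73:90--94, 1912. Berichtigung, 74:462--464, 1913.

\bibitem{Collion}
S.~Collion.
\newblock Abel transformation and algebraic differential forms.
\newblock arXiv:1010.0334.

\bibitem{Fujino}
O.~Fujino.
\newblock On quasi-Albanese maps.
\newblock arXiv:2402.04595.

\bibitem{GS}
P.~Gille and T.~Szamuely.
\newblock {\em Central simple algebras and Galois cohomology}.
\newblock Cambridge University Press, 2006.

\bibitem{GrafSauer}
H.~Graf and R.~Sauer.
\newblock \"Uber dreifache Geradensysteme in der Ebene, welche Dreiecksnetze bilden.
\newblock {\em Sitzungsber. Bayer. Akad. Wiss., Math.-Naturwiss. Abt.}, pages 119--156, 1924.

\bibitem{Gram}
C.~Gram.
\newblock A remark on the construction of the centre of a circle by means of the ruler.
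\newblock {\em Math. Scand.}, 4:157--160, 1956.

\bibitem{Griffiths}
P.~A. Griffiths.
\newblock Variations on a theorem of Abel.
\newblock {\em Invent. Math.}, 35:321--390, 1976.

\bibitem{Grothendieck}
A.~Grothendieck.
\newblock On the de Rham cohomology of algebraic varieties.
\newblock {\em Publ. Math. Inst. Hautes \'Etudes Sci.}, 29:95--103, 1966.

\bibitem{Iitaka}
S.~Iitaka.
\newblock Logarithmic forms of algebraic varieties.
\newblock {\em J. Fac. Sci. Univ. Tokyo Sect. IA Math.}, 23(3):525--544, 1976.

\bibitem{PereiraPirio}
J.~V. Pereira and L.~Pirio.
\newblock {\em An invitation to web geometry}.
\newblock Springer, 2015. arXiv:1107.0595.

\bibitem{Shen}
A.~Shen.
\newblock Hilbert's error?
\newblock arXiv:1801.04742.

\bibitem{Steiner}
J.~Steiner.
\newblock {\em Die geometrischen Konstructionen, ausgef\"uhrt mittelst der geraden Linie und eines festen Kreises}.
\newblock Berlin: Ferdinand D\"ummler, 1833.

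\bibitem{Wood}
J.~A. Wood.
\newblock A simple criterion for local hypersurfaces to be algebraic.
\newblock {\em Duke Math. J.}, 51:235--237, 1984.

\end{thebibliography}
\end{document}
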